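\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{{\sc Theorem}}[section]
\newtheorem{prop}[theor]{{\sc Proposition}}
\newtheorem{cor}[theor]{{\sc Corollary}}
\newtheorem{lemma}[theor]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{{\sc Definition}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\CP{\mathbb{CP}}
\def\CC{(\mathbb C\setminus 0)}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\eps{\varepsilon}

\begin{document}
\title{Bifurcation set of arbitrary family of systems of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Which members of a family of systems of algebraic equations are atypical, if the family is in no way generic? For nondegenerate families in the complex torus, Esterov proved that they form a hypersurface, detected by the Euler characteristic of the set of solutions. We remove the nondegeneracy and assume only that a generic member has a set of solutions of the expected dimension. All members, and the total space, may have arbitrary singularities, in the torus and at infinity.

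Apart from the images of non-dominant components of the total space, the parameters near which the family is not a Hurewicz fibration form a hypersurface. It is always detected by virtual Betti numbers, and by the Euler characteristic if no component is invariant under a subtorus. If a generic member is smooth, this hypersurface is the usual bifurcation set. In particular, Esterov's conjecture on projections of sch\"on varieties holds for every dominant projection. For the usual bifurcation set the smoothness assumption is needed: we construct a two-parameter family of hypersurfaces with an isolated bifurcation point.
\end{quote}
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Families of systems}
Let $T=\CC^n$, let $M$ be a smooth irreducible complex variety of dimension $m$, and let $p:T\times M\to M$ be the projection. For $Q\subset T\times M$ we write $\pi=p|_Q$ and $Q_t=\pi^{-1}(t)$.

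\begin{defin}\label{deffam}
A \textit{family of systems} is a closed subscheme $Q\subset T\times M$, locally given by $c$ equations, whose generic fiber is empty or has dimension $d=n-c$.
\end{defin}

The basic example is a system of $c$ Laurent polynomial equations whose coefficients are polynomials in $t$. The scheme $Q$ need not be reduced or flat over $M$.

\begin{defin}
The \textit{bifurcation set} $B_\pi$ consists of the points of $M$ having no neighborhood over which $\pi$ is topologically trivial. The \textit{homotopy bifurcation set} $H_\pi\subset B_\pi$ consists of the points having no neighborhood over which $\pi$ is a Hurewicz fibration.
\end{defin}

Suppose that $M$ is $\CC^m$ or $\C^m$, and that the equations have relevant supports and are nondegenerate with respect to their Newton polytopes in all $n+m$ variables. Then Esterov \cite[Theorems 1.4 and 1.16]{Es} proved that $B_\pi$ is a hypersurface, and that the Euler characteristic $e(Q_t)$ jumps at its generic points.

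To state the general result, let $W_\pi\subset M$ be the closure of the image of those irreducible components of $Q$ that do not dominate $M$. The \textit{virtual Betti numbers} of a variety $X$ are, up to sign, the coefficients of
$$w(X)=\sum_{i,j}(-1)^i\dim\gr^W_jH^i_c(X,\Q)\,q^j.$$
This polynomial has degree $2\dim X$ and equals $e(X)$ at $q=1$. Hypersurfaces are of pure codimension 1 and may be empty.

\begin{theor}\label{main}
For every family of systems, the following holds.
\newline 1) The set $H_\pi$ is the union of $W_\pi$ and an algebraic hypersurface.
\newline 2) The polynomial $w(Q_t)$ is the same for all $t\notin H_\pi$, and differs from this value at a generic point of every irreducible component of $H_\pi$.
\newline 3) If the generic fiber is smooth as a scheme, then $B_\pi=H_\pi$. Outside this set, $\pi$ is a $C^\infty$ locally trivial fibration with smooth fibers.
\end{theor}

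The proof is in Sections \ref{Sgeneral} and \ref{Ssmooth}. A smooth subvariety is a local complete intersection, and its generic fiber is smooth. This gives the following special case.

\begin{cor}\label{corconj}
Let $\pi$ be a dominant projection of a smooth irreducible closed subvariety of a torus along a subtorus. Then $B_\pi$ is a hypersurface, and a generic fiber over each of its components differs from a typical fiber by its virtual Betti numbers.
\end{cor}

For sch\"on subvarieties this is Conjecture 1.17 of \cite{Es}. Dominance has to be understood there, since otherwise $B_\pi$ is just the closure of the image.

\subsection{Euler discriminant}
Denote the generic value of $e(Q_t)$ by $e_0$, and its generic value on an irreducible hypersurface $D$ by $e_D$. The \textit{Euler discriminant} is the divisor $(-1)^d\sum_D(e_0-e_D)D$, with the sign chosen as in \cite[Definition 1.6]{Es}.

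\begin{theor}\label{euler}
Assume that every irreducible component of a family of systems dominates $M$, and that none is invariant under a subtorus of $T$ of positive dimension. Then, for every $t$ with $\dim Q_t\le d$, we have
$$0\le(-1)^de(Q_t)\le(-1)^de_0,$$
and the second inequality is strict if and only if $t\in H_\pi$. In particular, the Euler discriminant is effective and its support is $H_\pi$.
\end{theor}

For the proof, see Section \ref{Sgeneral}. Invariant components have to be excluded: all members of the family $(x_1-1)(x_1-t)=0$ in $\CC^2$ have $e=0$. So do fibers of excess dimension: three generic planes in $\CC^3$ meet in a set with $e=1$, and so do three copies of one generic plane.

Let $A=(A_0,\ldots,A_k)$ be finite subsets of $\Z^n$, let $\C[A]$ be the space of systems with these supports, and let $E_A$ be the equation of the Euler discriminant of the universal family over $\C[A]$. It is computed explicitly in \cite{Es}.

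\begin{cor}\label{corA}
Assume that $\dim\sum_{i\in I}A_i\ge|I|$ for all $I$, and $\dim\sum_iA_i=n$. For every morphism $F:M\to\C[A]$ with $E_A\circ F\not\equiv0$, the bifurcation set of the family $\{F(t)=0\}$ is $\{E_A\circ F=0\}$.
\end{cor}

\subsection{Sharpness of assumptions}
One would like to write $B_\pi$ instead of $H_\pi$ throughout Theorem \ref{main}, and to allow arbitrary subvarieties $Q$. Neither is possible.

\begin{theor}\label{sharp}
1) There is an irreducible hypersurface $Q\subset\CC^9\times\C^2$, dominating $\C^2$, such that $0$ is an isolated point of $B_\pi$, and $w(Q_t)$ is constant near $0$.
\newline 2) There is an irreducible normal Cohen--Macaulay variety $Q\subset\CC^4\times\C^2$, dominating $\C^2$ with smooth generic fiber, such that $0$ is an isolated point of both $B_\pi$ and $H_\pi$.
\end{theor}

The examples are built in Section \ref{Sexamples}. The fibers in Part 1 have non-isolated singularities. We do not address topological triviality for generic fibers with isolated singularities, which is a question of $\mu$-constant type.

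\subsection{Application to topology of polynomial maps}
Let $X\subset T$ be an irreducible local complete intersection and $g:X\to\C^m$ a dominant morphism. Theorem \ref{main}, applied to the graph of $g$, shows that the values at which $g$ fails to be a fibration form a hypersurface, detected by virtual Betti numbers, whatever the singularities of $X$ and $g$ are. For nondegenerate maps on $X=T$, see \cite[Corollary 1.20]{Es}. The model for such statements is the theorem of Suzuki and H\`a--L\^e \cite{HL} on polynomials in two variables. Outside the torus they fail in general: see \cite{JT} for polynomial maps of affine spaces, and \cite{CKSW} for singular fibers that are invisible to homology.

After \cite{Es}, the closest work is that of Matsubara-Heo \cite{MH}. For flat families of local complete intersections in $T$, he proves that the locus where $|e(Q_t)|$ drops has pure codimension 1. He identifies it with the singular locus of a partial Mellin transform, and leaves its relation to the bifurcation set open. Theorems \ref{main}.3, \ref{euler} and \ref{sharp}.1 describe this relation. Semicontinuity of the Euler characteristic for hypersurfaces in $T$ is in \cite{TW}. The main new assertion here is that constancy of a numerical invariant forces a singular, non-proper family to be a fibration.

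We borrow several ideas. The Mellin transform and the structure of simple objects of zero Euler characteristic come from \cite{LS} and \cite{GL}, the use of this transform in families from \cite{MH}, and the role of the Gauss map from \cite{FK}. Purity of modules over $\cD[s]$ is a familiar tool for Bernstein--Sato ideals \cite{BVWZ}. Families that are homotopically but not topologically trivial were found in \cite{FB} and \cite{FBK}, and our first example is of a similar shape.

\subsection{Structure of paper}
Write a covector on $T\times M$ as $\sum_i\xi_i\,dx_i/x_i+\eta$ with $\eta\in T^*M$. We study the inequality
$$|\eta|\le C|\xi|\eqno{(*)}$$
on the microsupport of the constant sheaf $\C_Q$, with $C$ independent of $x\in T$. It is a stratified, logarithmic form of the Malgrange condition. The difficulty is that, for singular $Q$, the microsupport can have components invariant under subtori, and these contribute nothing to the Euler characteristic.

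Section 2 shows that such components are controlled by the others (Theorem \ref{pure}). Section 3 deduces that $(*)$ fails exactly along a hypersurface, where numerical invariants jump. Section 4 shows that $(*)$ makes $\pi$ a fibration and completes the proofs.

\section{Preliminaries from $\cD$-modules}
In Section \ref{Smodels} we interpret the Gauss image of a characteristic variety as the characteristic variety of a module over a smaller ring. In Section \ref{Sspec} we deduce that it has pure dimension.

In Sections 2 and 3, $M$ is affine, and a \textit{module} is a regular holonomic algebraic $\cD$-module on $T\times M$, identified with its global sections. Direct images are derived. By the Riemann--Hilbert correspondence \cite{HTT}, the functor $P(N)={\rm Sol}(N)[n+m]$ is an anti-equivalence from modules to perverse sheaves. The microsupport of $P(N)$ is the characteristic variety $\Ch N$, and $P(p_+N)=p_!P(N)$. For standard facts on constructible sheaves, see \cite{KS} and \cite{MS}.

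\subsection{Gauss images and models}\label{Smodels}
Let $\gamma:T^*(T\times M)=T\times\C^n\times T^*M\to\C^n\times T^*M$ forget the point of $T$. The \textit{Gauss image} of $N$ is
$$\Sigma(N)=\overline{\gamma(\Ch N)}.$$
It is conic in $(\xi,\eta)$, and is the union of the Gauss images of the composition factors of $N$.

Put $s_i=x_i\partial/\partial x_i$ and $\cE=\cD(M)[s_1,\ldots,s_n]$, so that $\cD(T\times M)=\bigoplus_{a\in\Z^n}x^a\cE$. For the order filtration, $\gr\cE$ is the ring of functions on $\C^n\times T^*M$. Thus a finitely generated $\cE$-module $E$ has a characteristic variety $\Ch_\cE E\subset\C^n\times T^*M$. We need two known results.

\begin{theor}[{\cite[Appendix A]{Gi}, see also \cite{WZ}}]\label{ginz}
Let $j:U\to X$ be the complement of a simple normal crossing divisor in a smooth variety, and let $N$ be regular holonomic on $U$. Let $\bar N\subset j_*N$ be a coherent module over the logarithmic differential operators, with $\bar N|_U=N$. Then the characteristic variety of $\bar N$ in the logarithmic cotangent bundle is the closure of $\Ch N$.
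\end{theor}

\begin{theor}[{\cite[A.IV, 4.10, 4.11, 4.15]{Bj}, see also \cite[Section 4]{BVWZ}}]\label{gabber}
Let $E\ne0$ be a finitely generated $\cE$-module.
\newline 1) The codimension of $\Ch_\cE E$ is the least $i$ with ${\rm Ext}^i_\cE(E,\cE)\ne0$. The same holds for the filtration of $\cE$ in which all $s_i$ have degree $0$.
\newline 2) If the characteristic varieties of all non-zero submodules of $E$ have dimension $l$, then $E$ has a good filtration for which all associated primes of $\gr E$ have dimension $l$.
\end{theor}

A \textit{model} of a module $N$ is a finitely generated $\cE$-submodule that generates $N$ over $\cD(T\times M)$. Every module is the union of an increasing sequence of models.

\begin{lemma}\label{model}
For every model $E$ of $N$, we have $\Ch_\cE E=\Sigma(N)$.
\end{lemma}
\textsc{Proof.} The symbol of an element of $\cE$ that kills $u\in E$ vanishes on $\Ch(\cD u)$. Hence $\gamma(\Ch\cD u)\subset\Ch_\cE(\cE u)$. Letting $u$ run over generators of $E$, we get $\Sigma(N)\subset\Ch_\cE E$.

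Conversely, let $X=(\CP^1)^n\times M\supset T\times M$. Its logarithmic cotangent bundle is $(\CP^1)^n\times\C^n\times T^*M$. Let $\bar N\subset j_*N$ be generated by $E$ over the logarithmic operators. Choose a good filtration of $\bar N$ and induce it on $E\subset\Gamma(X,\bar N)$. Then $\gr E\subset\Gamma(X,\gr\bar N)$. By Theorem \ref{ginz} and properness of $(\CP^1)^n$, the latter is a finitely generated $\gr\cE$-module supported in $\Sigma(N)$. So the induced filtration is good, and $\Ch_\cE E\subset\Sigma(N)$. $\quad\Box$

\subsection{Spectrum and purity}\label{Sspec}
The \textit{spectrum} $\spec(u)\subset\C^n$ of $u\in N$ is the zero set of its annihilator in $\C[s]$, and $\spec(N)=\bigcup_u\spec(u)$. We have $\spec(x^au)=\spec(u)+a$, and elements of $\cE$ do not enlarge the spectrum. Hence $\spec(\cD u)=\spec(u)+\Z^n$. The next lemma is a relative form of the structure theorem for simple objects on a torus (cf. \cite{LS}, \cite{GL}).

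\begin{lemma}\label{simple}
For a simple module $N$, there are a splitting $T=S\times T'$ with $S=\CC^r$, $r\ge0$, and $\beta\in\C^r$, such that $N=\cO_Sx^\beta\boxtimes N'$. Here $N'$ is a simple module on $T'\times M$ without $\C[s_{r+1},\ldots,s_n]$-torsion. In particular,
$$\spec(N)=(\beta+\Z^r)\times\C^{n-r},\qquad\Sigma(N)=\{0\}\times\Sigma(N'),\qquad\dim\Sigma(N)\le m+n-r.$$
\end{lemma}
\textsc{Proof.} Choose an ideal of $\C[s]$ maximal among the annihilators of non-zero elements. It is prime; let $V$ be its zero set. The lattice $\Gamma=\{a\in\Z^n\,|\,V+a=V\}$ is saturated, because $V+\Gamma\otimes\C=V$. We may thus assume $\Gamma=\{0\}\times\Z^{n-r}$.

For $a\in\Z^n/\Gamma=\Z^r$, let $N_a$ consist of the elements killed by the ideal of $V+a$. Then $N_a=x^aN_0$, and by maximality this ideal is the exact annihilator of every non-zero element of $N_a$. Given finitely many distinct translates of $V$, there is a polynomial vanishing on all but a prescribed one. So the sum of the $N_a$ is direct. It is a non-zero submodule, hence equals $N$.

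For $i\le r$, the operator acting on $N_a$ as $s_i-a_i$ commutes with $\cE$ and with all monomials. By Schur's lemma it is a scalar $\beta_i$. Therefore $V=\{\beta\}\times\C^{n-r}$, and we take $N'=N_0$. It is regular holonomic, being the restriction of $N$ to $\{1\}\times T'\times M$. $\quad\Box$

We call a simple module \textit{untwisted} if $0\in\spec(N)$, that is, $\beta\in\Z^r$, and \textit{twisted} otherwise. For twisted $N$ we have $p_!P(N)=p_*P(N)=0$, since a non-trivial rank one local system on $S$ has no cohomology.

\begin{theor}\label{pure}
Let $N\ne0$, and assume that $\dim\spec(u)=k$ for all non-zero $u\in N$. Then $\Sigma(N)$ has pure dimension $m+k$. Moreover, every model $E$ has a good filtration such that all associated primes of $\gr E$ have this dimension.
\end{theor}
\textsc{Proof.} Every composition factor of $N$ has $n-r\le k$ in Lemma \ref{simple}. Thus $\Ch_\cE E=\Sigma(N)$ has dimension at most $m+k$.

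Every non-zero $\cE$-submodule of $E$ contains an element $u$ whose annihilator $\mathfrak p\subset\C[s]$ is prime, of dimension $k$. Tensoring $\cE u$ with the fraction field of $\C[s]/\mathfrak p$, we get a non-zero $\cD$-module on $M$ over this field. By the Bernstein inequality, its characteristic variety has dimension at least $m$. So the characteristic variety of $\cE u$ for the filtration with $\deg s_i=0$ has dimension at least $m+k$. By Theorem \ref{gabber}.1, so does $\Ch_\cE(\cE u)$. Now apply Theorem \ref{gabber}.2. $\quad\Box$

\begin{cor}\label{untw}
If all simple submodules of $N$ are untwisted, then $\Sigma(N)$ is the union of the Gauss images of the untwisted composition factors of $N$.
\end{cor}
\textsc{Proof.} The elements with spectrum of dimension at most $k$ form a submodule $N_{\le k}$. The quotient $N_{\le k}/N_{\le k-1}$, if non-zero, satisfies the assumption of Theorem \ref{pure}. Its Gauss image has pure dimension $m+k$, so by Lemma \ref{simple} it is covered by the Gauss images of its composition factors with $n-r=k$.

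Such a factor has spectrum $V+\Z^n$, where $V$ is a $k$-dimensional affine subspace contained in $\spec(u)$ for some $u\in N_{\le k}$. Then $V$ is a component of $\spec(u)$, so $V=\spec(u')$ for some $u'\in\C[s]u$. The module $\cD u'$ has spectrum $V+\Z^n$ and contains a simple submodule of $N$. Thus $0\in V+\Z^n$, and the factor is untwisted. $\quad\Box$

\section{Asymptotic discriminant}
Section \ref{Scodim} introduces the set where $(*)$ fails and proves that it is a hypersurface. Sections \ref{Schi} and \ref{Sweights} detect it by the Euler characteristic and by weights.

\subsection{Codimension}\label{Scodim}
\begin{defin}
Put $\Sigma_0(N)=\Sigma(N)\cap\{\xi=0\}\subset T^*M$. The \textit{asymptotic discriminant} $K(N)\subset M$ is the projection of the set of non-zero covectors in $\Sigma_0(N)$.
\end{defin}

Since $\Sigma(N)$ is closed and conic, $K(N)$ is Zariski closed. Its complement is the largest open set over which $\Sigma(N)\to\C^n\times M$ is finite. Over a small neighborhood of any point outside $K(N)$, the inequality $(*)$ holds on $\Ch N$ for some $C$, by compactness of the unit sphere. The set $K(N)$ is the union of the same sets for the composition factors, and is compatible with shrinking $M$.

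\begin{lemma}\label{isotr}
1) The canonical 1-form $\theta$ of $T^*M$ vanishes on $\Sigma_0(N)$. Hence $\dim\Sigma_0(N)\le m$ and $K(N)\ne M$.
\newline 2) Outside $K(N)$, the complexes $p_!P(N)$ and $p_*P(N)$ have locally constant cohomology.
\end{lemma}
\textsc{Proof of Part 1.} A component of $\Ch N$ is conic Lagrangian, so $\theta=-\sum\xi_i\,dx_i/x_i$ on it. If $\xi\equiv0$ on this component, we are done. Otherwise, resolve its closure in $(\CP^1)^n\times\C^n\times T^*M$ so that $\{\xi=0\}$ becomes a divisor. Near a generic point of a component $\{y=0\}$ of this divisor, $\xi_i$ is divisible by $y$, and $dx_i/x_i$ is a multiple of $dy/y$ plus a regular form. Thus $\theta$ restricts to zero on $\{y=0\}$. By properness, the images of these divisors cover the corresponding part of $\Sigma_0(N)$.

\textsc{Proof of Part 2.} We may assume $K(N)=\varnothing$. By Lemma \ref{model}, every model is finitely generated over $\cO(M)[s]$, so its Koszul homology with respect to $s$ is finitely generated over $\cO(M)$. The complex $p_+N$ is the Koszul complex of $s$ on $N$. Its homology is holonomic, hence is the image of the homology of one model, hence is $\cO$-coherent. This settles $p_!$. For $p_*$, pass to the dual module, which has the same characteristic variety. $\quad\Box$

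\begin{theor}\label{hartogs}
If no non-zero submodule of $N$ is supported over a subset of codimension at least 2 in $M$, then $K(N)$ is a hypersurface.
\end{theor}
\textsc{Proof.} Otherwise, after shrinking $M$, the set $Z=K(N)$ is non-empty, smooth and of codimension at least 2. Put $U=M\setminus Z$.

\textbf{I.} Let $N'$ be a composition factor not supported over $Z$. We claim that $K(N')=\varnothing$. By Lemma \ref{simple}, we may assume that $N'$ has no $\C[s]$-torsion. Take a model $E$ with a filtration $F$ given by Theorem \ref{pure} for $k=n$, and regard $F_iE$ and $G=\gr^FE$ as sheaves on $M$.

The sheaf $G|_U$ is coherent over $\cO_U[\xi]$. It is torsion free, because its associated primes have dimension $m+n$. So it embeds in a free sheaf of finite rank, and by the Hartogs theorem $\Gamma(U,G)$ is finitely generated over $\cO(M)[\xi]$.

As $N'$ is simple, $E$ embeds in $\Gamma(U,E)$. The filtration $F'_iE=E\cap\Gamma(U,F_iE)$ is exhaustive, bounded below and compatible with that of $\cE$, and $\gr^{F'}E\subset\Gamma(U,G)$. Hence $F'$ is good, and $\Sigma(N')$ is finite over $\C^n\times M$, as claimed.

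\textbf{II.} Let $N_1\subset N$ be the largest submodule with $K(N_1)=\varnothing$. Then $N_1\ne N$, and by Step I a simple submodule of $N/N_1$ is supported on $Y=T\times Z$. The submanifold $Y$ is non-characteristic for $N_1$, so the local cohomology $H^i_Y(N_1)$ vanishes for $i\ne{\rm codim}\,Y$ \cite[1.7.1 and 2.4.6]{HTT}. Thus both outer terms of the exact sequence $H^0_Y(N)\to H^0_Y(N/N_1)\to H^1_Y(N_1)$ vanish, while the middle one does not. $\quad\Box$

\subsection{Euler characteristic}\label{Schi}
Let $\chi_N(t)$ be $(-1)^m$ times the Euler characteristic of the stalk $(p_!P(N))_t$. It does not change if we replace $p_!$ with $p_*$, or tensor $P(N)$ with a rank one local system on $T$. For $\alpha\in\C^n$, put $N^\alpha=N/\sum_i(s_i-\alpha_i)N$. The following is a variant of the description of hypergeometric systems in \cite{MH}.

\begin{prop}\label{mellin}
Let $\alpha$ be very general, i.e. outside a suitable countable union of hypersurfaces.
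\newline 1) We have $p_+(N\otimes x^{-\alpha})=N^\alpha$, placed in degree $0$.
\newline 2) If $N$ has no $\C[s]$-torsion, then $\Ch N^\alpha=\Sigma_0(N)$.
\newline 3) In this case, the generic value of $\chi_N$ on every irreducible hypersurface $D\subset K(N)$ is smaller than its generic value on $M$.
\end{prop}
\textsc{Proof of Part 1.} The direct image is the Koszul complex of $s-\alpha$ on $N$. Any $\C[s]$-module of countable dimension is a countable union of finitely generated ones, each free near a generic point. So its higher Koszul homology at a very general point vanishes.

\textsc{Proof of Part 2.} Apply the last remark to $E$ and $N/E$ for a sequence of models $E$ exhausting $N$. Then $N^\alpha$ is the union of the $E^\alpha$, and it suffices to prove $\Ch E^\alpha=\Sigma_0(N)$.

The Koszul complex of $s-\alpha$ on $E$ resolves $E^\alpha$. A good filtration of $E$ makes it a filtered complex, whose associated graded is the Koszul complex of $\xi$ on $\gr E$. This gives $\Ch E^\alpha\subset\Sigma_0(N)$. The support of $\gr E$ has pure dimension $m+n$ by Theorem \ref{pure}. By Lemma \ref{isotr}.1, every component $Y$ of $\Sigma_0(N)$ then has dimension $m$, and $\xi$ is a system of parameters for $\gr E$ at the generic point of $Y$. The alternating sum of the lengths of the Koszul homology at this point is a Samuel multiplicity, so it is positive \cite[Chapter IV]{Se}. This sum is preserved in the spectral sequence of the filtered complex. Hence $Y\subset\Ch E^\alpha$.

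\textsc{Proof of Part 3.} By Part 2, the conormal variety of $D$ enters the characteristic cycle of $N^\alpha$ with positive multiplicity. By Kashiwara's local index theorem, this multiplicity is the drop of $\chi_N$ along $D$. $\quad\Box$

\subsection{Weights}\label{Sweights}
For a complex $\cM$ of mixed Hodge modules on $M$ \cite{Sa}, put
$$w_t(\cM)=\sum_{i,j}(-1)^i\dim\gr^W_jH^i(\cM_t)\,q^j.$$
This is additive in distinguished triangles. The set on which $\cM$ has locally constant cohomology is Zariski open. On this set the cohomology sheaves are variations of mixed Hodge structure, so $w_t(\cM)$ is constant there.

\begin{prop}\label{weights}
Let $\cM$ be a mixed Hodge module on $T\times M$ whose complexified perverse sheaf is $P(N)$, and assume that all simple submodules of $N$ are untwisted. Let $D\subset K(N)$ be an irreducible hypersurface, and let $p_?$ be $p_!$ or $p_*$. Then $w_{t_0}(p_?\cM)\ne w_t(p_?\cM)$ for generic $t_0\in D$ and $t\in M$.
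\end{prop}
\textsc{Proof.} Put $\delta(\cM)=(-1)^m\bigl(w_t(p_?\cM)-w_{t_0}(p_?\cM)\bigr)$. Write every composition factor of $\cM$ as $\cM_j=\Q_{S_j}[r_j]\boxtimes\cM'_j$, with a subtorus $S_j$ of maximal dimension $r_j$. By the K\"unneth formula,
$$\delta(\cM)=\sum_j\bigl(\pm(1-q^2)\bigr)^{r_j}\delta(\cM'_j),\eqno{(**)}$$
where the sign depends only on the choice of $p_?$.

The Hodge module $\cM'_j$ is simple, so its complexified perverse sheaf is semisimple. No summand of it is a shifted pull-back under the projection $\kappa$ along a subtorus of dimension $r>0$. Indeed, otherwise the adjunction map $\kappa^*\mathcal H^{-r}(\kappa_*\cM'_j)[r]\to\cM'_j$ would be non-zero and injective \cite[4.2.6]{BBD}, hence an isomorphism, contrary to the maximality of $r_j$.

By Lemma \ref{simple}, this perverse sheaf is therefore the direct sum of twisted summands, which $p_?$ kills, and of $P(N'_j)$ for a torsion free module $N'_j$. If $D\not\subset K(N'_j)$, then $\delta(\cM'_j)=0$ by Lemma \ref{isotr}.2. If $D\subset K(N'_j)$, then $\delta(\cM'_j)$ is positive at $q=1$ by Proposition \ref{mellin}.3. The second case occurs, because by Corollary \ref{untw} the set $D$ lies in the asymptotic discriminant of an untwisted factor of $N$. So $(**)$ has non-zero terms, and those vanishing to the lowest order at $q=1$ cannot cancel. $\quad\Box$

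\section{Case of complete intersections}
Section \ref{Slift} deduces the homotopy lifting property from $(*)$. Sections \ref{Sgeneral} and \ref{Ssmooth} prove the positive results of the introduction, and Section \ref{Sexamples} proves Theorem \ref{sharp}.

Until Section \ref{Sexamples}, unless stated otherwise, $M$ is affine and $Q$ is a non-empty family of systems with $W_\pi=\varnothing$. Then $Q$ is a local complete intersection of pure dimension $d+m$. We use L\^e's theorem (\cite{Le}, see also \cite[Part II, Section 4.6]{GM}): for a Whitney stratification of such a space, the complex link of a stratum of codimension $k$ is homotopy equivalent to a bouquet of $(k-1)$-spheres, and $\C_Q[d+m]$ is perverse.

Define $N$ by $P(N)=\C_Q[d+m]$, and put $\Lambda=\Ch N$ and $K=K(N)$. The set $\Lambda$ is the union of the conormal varieties of the strata whose complex links have non-zero reduced cohomology. By L\^e's theorem, \textit{the complex links of all other strata are contractible}.

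A perverse sheaf whose support has dimension less than $d+m$ lives in degrees greater than $-d-m$, so it receives no non-zero map from $\C_Q[d+m]$. Hence the simple submodules of $N$ correspond to the intersection complexes, with constant coefficients, of components of $Q$. They are untwisted, and their supports dominate $M$. By Theorem \ref{hartogs}, $K$ is a hypersurface.

\subsection{Lifting of homotopies}\label{Slift}
\begin{theor}\label{fibr}
Every point of $M\setminus K$ has a neighborhood $U$ and a continuous map $\sigma:\pi^{-1}(U)\times U\to Q$ with $\pi\sigma(y,t)=t$ and $\sigma(y,\pi(y))=y$. In particular, $H_\pi\subset K$.
\end{theor}

The last assertion follows because a homotopy $\omega_\tau$ in $U$, with a lift $g$ of $\omega_0$, lifts to $\sigma(g,\omega_\tau)$. We cannot construct $\sigma$ from a stratified vector field, since $(*)$ says nothing about the strata with contractible links. We use Morse theory instead.

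Give $T$ the flat metric of the coordinates $z=\log x$. Choose a coordinate ball $U_0\subset\C^m$ around the given point, and rescale the coordinates so that $|\eta|\le|\xi|/2$ on $\Lambda$ over $U_0$. We identify complex covectors with their real parts. For $(z_0,t_0)\in T\times U_0$ and $0<r<\min(1,\dist(t_0,\partial U_0))$, put
$$\rho(z)=\frac{r^2-|z-z_0|^2}{2r},\qquad L_a=\{(z,t)\in Q\ |\ |t-t_0|<a\rho(z)\}.$$
On the ball $\{\rho\ge0\}$ we have $\rho\le r/2$ and $|d\rho|\le1$.

\begin{lemma}\label{lens}
For almost all $r$, all $0<a<1$ and all $k\ge0$, every map $(D^k,\partial D^k)\to(L_1,L_a)$ of a disk is homotopic in $L_1$, relative to the boundary, to a map into $L_a$.
\end{lemma}
\textsc{Proof.} \textbf{I.} Take a Whitney stratification of $Q$ in which $Q_{t_0}$ is a union of strata, and let $r^2$ be a regular value of $|z-z_0|^2$ on all strata of $Q_{t_0}$. Then $\Lambda$ contains no non-zero covector $(\lambda\,d\rho,\eta)$, $\lambda\in\R$, at the points where $\rho=0$ and $t=t_0$. For $\lambda\ne0$ this follows from the choice of $r$, and for $\lambda=0$ from $(*)$. By compactness, the same holds for $0\le\rho\le\rho_0$ and $|t-t_0|\le\rho_0$, with some $\rho_0\in(0,r/2)$.

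\textbf{II.} On $\{\rho>0\}$, consider $h=(|t-t_0|^2+\eps)/\rho^2$. Choose $0<\eps\le a^2\rho_0^2/2$ so small that $h<1$ on the image of $D^k$ and $h<a^2$ on the image of $\partial D^k$. The sets $Q\cap\{h\le1\}\subset L_1$ and $Q\cap\{h\le a^2\}\subset L_a$ are compact. We claim that the covector
$$\rho^2dh=(\xi,\eta)=\bigl(-2h\rho\,d\rho,\ d|t-t_0|^2\bigr)$$
is not in $\Lambda$ for $a^2\le h\le1$. If $\rho\le\rho_0$, this is Step I. If $\rho>\rho_0$, then $|t-t_0|^2=h\rho^2-\eps\ge h\rho^2/2$, so $|\eta|\ge\sqrt{2h}\,\rho>h\rho\ge|\xi|/2$.

\textbf{III.} All these conditions survive a small perturbation of $h$. So we may assume that $h$ is a stratified Morse function on $\{h\le1\}$, with distinct critical values, and that $a^2$ and $1$ are regular values \cite[Part I, Section 2.2]{GM}. Every critical point between these levels lies on a stratum with contractible complex link $\mathcal L$. Its Morse data is the product of the tangential and the normal Morse data, and the latter is homotopy equivalent to $({\rm cone}\,\mathcal L,\mathcal L)$ \cite[Part I, Chapter 3, and Part II, Chapters 2--3]{GM}. So passing the critical point is a homotopy equivalence. Hence so is the inclusion $Q\cap\{h\le a^2\}\subset Q\cap\{h\le1\}$, and the lemma follows. $\quad\Box$

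The rest is a successive approximation in the manner of Michael's selection theorem \cite{Mi}. On $T\times U_0$ we use the maximum of the two distances.

\begin{lemma}\label{approx}
For every $k$ there is a constant $c_k$ with the following property. Let $(X,Y)$ be a pair of locally finite simplicial complexes of dimension at most $k$. Let $g:X\to\pi^{-1}(U_0)$ and $\omega:X\to U_0$ be continuous, with $\pi g=\omega$ on $Y$ and $|\pi g-\omega|\le\delta$ on $X$. Assume that $c_k\delta<\min(1,\dist(\omega(X),\partial U_0))$. Then there is a continuous $g':X\to\pi^{-1}(U_0)$, equal to $g$ on $Y$, with
$$\dist(g,g')\le c_k\delta,\qquad|\pi g'-\omega|\le\delta/2.$$
\end{lemma}
\textsc{Proof.} Put $c_{-1}=0$, $c_i=4c_{i-1}+10$ and $\eps=\delta/(2c_k)$. Subdivide $X$ so that the images of every simplex under $g$ and $\omega$ have diameter at most $\eps$. We construct a homotopy $g_\tau$, $0\le\tau\le1$, of $g_0=g$, constant on $Y$, such that on the $i$-skeleton
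$$\dist(g_\tau,g)\le c_i\delta,\qquad|\pi g_1-\omega|\le c_i\eps.$$

Let $\Delta\not\subset Y$ be an $i$-simplex with a vertex $v$. Let $z_0$ be the $T$-coordinate of $g(v)$, and put $t_0=\omega(v)$ and $b=c_{i-1}+2$. The homotopy is already defined on the disk $\Delta\times\{0\}\cup\partial\Delta\times[0,1]$. It maps this disk within distance $b\delta$ of $(z_0,t_0)$, and maps its boundary to $\{|t-t_0|\le b\eps\}$. Choose $r\in(3b\delta,4b\delta)$ as in Lemma \ref{lens}. Then $\rho>4r/9>b\delta$ on the image of the disk. So the disk is mapped to $L_1$, and its boundary to $L_a$ with $a=\eps/\delta$.

By Lemma \ref{lens}, the map extends to $\Delta\times[0,1]\to L_1$, sending $\Delta\times\{1\}$ to $L_a$. Points of $L_1$ are within $(4b+2)\delta=c_i\delta$ of every point of $g(\Delta)$. Points of $\pi(L_a)$ are within $ar/2+\eps\le c_i\eps$ of every point of $\omega(\Delta)$. This completes the induction, and we take $g'=g_1$. $\quad\Box$

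\textsc{Proof of Theorem \ref{fibr}.} Let $U\subset U_0$ be a concentric ball of small diameter $\delta$. Put $X=\pi^{-1}(U)\times U$, and let $Y\subset X$ be the graph of $\pi$. This pair of analytic sets is triangulable. Starting with $g(y,t)=y$ and $\omega(y,t)=t$, apply Lemma \ref{approx} repeatedly, with $\delta,\delta/2,\delta/4,\ldots$. The resulting maps converge uniformly, since $T$ is complete and $Q$ is closed. The limit is $\sigma$. $\quad\Box$

\subsection{General case}\label{Sgeneral}
\textsc{Proof of Theorem \ref{main}, Parts 1 and 2.} \textbf{I.} Let $Q$ first be an arbitrary family of systems. If $y$ lies on a non-dominant component and on no other one, then a neighborhood of $y$ in $Q$ is mapped to $W_\pi$. A path from $\pi(y)$ that leaves $W_\pi$ at once has no lift starting at $y$. Since $H_\pi$ is closed, we get $W_\pi\subset H_\pi$.

All components of $Q$ have dimension at least $d+m$. So a generic fiber over a component of $W_\pi$ is non-empty of dimension greater than $d$, and its polynomial $w$ differs from the generic one. It remains to prove the statements over affine open subsets of $M\setminus W_\pi$, that is, under the standing assumptions of this section.

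\textbf{II.} We know that $K$ is a hypersurface and that $H_\pi\subset K$. By Lemma \ref{isotr}.2, the polynomial $w(Q_t)=w_t(\pi_!\Q_Q)$ is constant outside $K$. Apply Proposition \ref{weights} to the mixed Hodge module $\Q_Q[d+m]$ and to a generic point $t_0$ of a component of $K$. For $p_!$, it says that $w(Q_{t_0})$ differs from the generic value. For $p_*$, it implies that the cohomology of $\pi_*\Q_Q$ is not locally constant near $t_0$. For a fibration it would be, because the inclusions between preimages of nested balls would be weak homotopy equivalences. Thus $t_0\in H_\pi$, and $H_\pi=K$. $\quad\Box$

\medskip
\textsc{Proof of Theorem \ref{euler}.} We may assume $M$ affine and $Q$ non-empty.

\textbf{I.} The $\C[s]$-torsion of $N$ is a submodule. By Lemma \ref{simple}, a simple submodule of it would be supported on an invariant component of $Q$. Hence this torsion is zero.

Moreover, $N$ has no $\cO(M)[s]$-torsion. Indeed, let $u\ne0$. The set $\Sigma(\cD u)$ has pure dimension $m+n$ by Theorem \ref{pure}, dominates $M$, and is finite over $\C^n\times(M\setminus K)$. So it dominates $\C^n\times M$, and the symbol of a non-zero element of $\cO(M)[s]$ cannot vanish on it.

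Thus $N$ is a countable increasing union of $\cO(M)[s]$-modules that embed in free ones of finite rank. These embeddings remain injective modulo $s-\alpha$ for very general $\alpha$, by the remark in the proof of Proposition \ref{mellin}.1. Hence $N^\alpha$ has no $\cO(M)$-torsion. It embeds in $N^\alpha\otimes\C(M)$, so its analytification is torsion free as well.

\textbf{II.} Let $\dim Q_t\le d$. Then $Q_t$ is empty or a local complete intersection, so $\C_{Q_t}[d]$ is perverse. Let $\mathcal F$ be the local system of solutions of $\cO_Tx^{-\alpha}$, with $\alpha$ very general. By Proposition \ref{mellin}.1 over a point, $H^i_c(Q_t,\mathcal F)=0$ for $i\ne d$. By the same proposition over $M$, the space of germs at $t$ of holomorphic solutions of $N^\alpha$ is $H^d_c(Q_t,\mathcal F)$. Its dimension is therefore $\nu=(-1)^de(Q_t)$.

A basis of these germs stays independent at nearby generic points, so $\nu\le(-1)^de_0$. In the case of equality, the basis defines a map $N^\alpha\to\cO^\nu$ of analytic $\cD$-modules near $t$, which is an isomorphism outside $K$. By Step I it is injective. So $\Ch N^\alpha$ lies in the zero section near $t$, and $t\notin K=H_\pi$ by Proposition \ref{mellin}.2. The converse is contained in Theorem \ref{main}.2.

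Finally, the preimage of a hypersurface has dimension less than $d+m$. So $\dim Q_t\le d$ at its generic points, which gives the last assertion. $\quad\Box$

\subsection{Case of smooth generic fiber}\label{Ssmooth}
\textsc{Proof of Theorem \ref{main}, Part 3.} We work near a point $t_0\notin H_\pi$, so the standing assumptions may be used and $t_0\notin K$.

\textbf{I.} The submanifold $T\times\{t_0\}$ is non-characteristic for $N$. So $\C_{Q_{t_0}}[d]$ is perverse, and $\dim Q_{t_0}\le d$. Suppose that the scheme $Q_{t_0}$ has a non-empty singular locus $Y$, of dimension $l$. Take a Whitney stratification of $Q$ compatible with $Q_{t_0}$ and $Y$, and a point $y$ of an $l$-dimensional stratum of $Y$. Choose a germ $\varphi:(T,y)\to(\C^l,0)$ that restricts to a coordinate system on $Y$. By Whitney's condition (a), $\varphi$ is a submersion on the smooth part of $Q_{t_0}$ near $y$. Thus $Q_{t_0}\cap\{\varphi=0\}$ has an isolated complete intersection singularity at $y$. Its Milnor number is positive (see \cite{Lo}; in dimension $0$ it is the length minus $1$).

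Put $\Phi=(\varphi,t)$. No non-zero combination $(\xi,\eta)$ of the components of $d\Phi$ at $y$ lies in $\Lambda$. Indeed, it would be conormal to $Y$, so $\xi=0$, and then $\eta=0$ by $(*)$. Let $\ell$ be a generic line through $\Phi(y)$, with coordinate $\tau$. Then $\Phi^{-1}(\ell)$ is non-characteristic at $y$, and $d\tau$ is not in the microsupport of the restriction of $\C_Q$ to it. So $\tau$ has no vanishing cycles at $y$ \cite[5.4.13 and Section 8.6]{KS}. However, generic fibers of $\Phi|_Q$ are smooth, so the Milnor fiber of $\tau$ is a smoothing of our singularity. This is a contradiction.

\textbf{II.} Hence $\pi$ is a smooth morphism outside $K$, and there $\Lambda$ is the conormal bundle of $Q$. For $v\in T_tM$ and a point of $Q_t$, the inequality $(*)$ says that $\xi\mapsto-\eta(v)$ is a well defined functional of norm at most $C|v|$ on the projection of the conormal space to $\C^n$. So $v$ has a lift $(v',v)$ tangent to $Q$ with $|v'|\le C|v|$. The lifts with minimal $|v'|$ form a smooth connection. It is complete, because the flat metric on $T$ is. Parallel transport along the radii of a ball trivializes $\pi$, as in \cite{Ra}. $\quad\Box$

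\medskip
\textsc{Proof of Corollary \ref{corA}.} The universal family is a vector bundle over $T$, so it is smooth and irreducible. Its generic fiber has $e_0\ne0$, by Khovanskii's formula and \cite[Lemma 2.3]{Es}. Hence it is dominant and not invariant under a subtorus. Its bifurcation set is $\{E_A=0\}$ by \cite[Theorem 4.1]{Es}. By Theorems \ref{main}.3 and \ref{euler}, \textit{every} fiber over this set differs from a typical fiber by its dimension or its Euler characteristic. So the induced family is not trivial near any zero of $E_A\circ F$. Elsewhere it is the pull-back of a locally trivial fibration. $\quad\Box$

\subsection{Examples}\label{Sexamples}
\begin{lemma}\label{cone}
Let $V\subset\C^n\times\C^2$ be an algebraic cone with a conic Whitney stratification, such that the projection to $\C^2$ is a submersion on every stratum except the vertex. Let $T\subset\C^n$ be the complement of $n$ generic affine hyperplanes, and let $Q=V\cap(T\times\C^2)$. Then $Q$ is locally trivial over a punctured neighborhood of $0\in\C^2$, and $V\setminus Q$ is trivial over a neighborhood of $0$.
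\end{lemma}
\textsc{Proof.} Compactify $V$ fiberwise as $\{([y:y_0],t)\,|\,(y,y_0t)\in V\}\subset\CP^n\times\C^2$. The subspace $\C^n\times\{0\}$ is transversal to all strata except the vertex. So the stratification extends to a Whitney stratification on whose strata $(y_0,t)$ is a submersion along $y_0=0$. Refine it by the hyperplane at infinity and by the $n$ generic hyperplanes. The latter miss the vertex, and their intersections are transversal to the strata of the fiber over $0$, hence of all nearby fibers. For small $t$, the projection is then a proper map that is submersive on all strata except the vertex. Thom's first isotopy lemma gives both statements. $\quad\Box$

\medskip
\textsc{Proof of Theorem \ref{sharp}.} Let $X$ be a $2\times3$ matrix, and put $t=(X_{11}+X_{22},\,X_{12}+X_{23})$. Every non-zero combination $a\,dt_1+b\,dt_2$ is given by the matrix $\left(\begin{smallmatrix}a&b&0\\0&a&b\end{smallmatrix}\right)$, which has rank 2.

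\textbf{1.} Let $V=\{u^\top Xv=0\}\subset\C^{11}$, where $u\in\C^2$ and $v\in\C^3$. Stratify it by its smooth part, the vertex, and the sets
$$\{u=0,\ v\ne0,\ Xv=0\},\qquad\{v=0,\ u\ne0,\ u^\top X=0\},$$
$$\{u=v=0,\ {\rm rk}\,X=2\},\qquad\{u=v=0,\ {\rm rk}\,X=1\},$$
of dimensions $7,5,6,4$. Along the first two sets, $V$ is locally the product of the set and a nondegenerate quadratic cone. The last two are orbits of $GL_2\times GL_3$, which preserves all strata. So the Whitney conditions hold. The $dX$-component of a conormal vector to any stratum except the vertex has rank at most 1. Hence $t$ is a submersion on these strata, and Lemma \ref{cone} applies with $n=9$.

If $Q$ were trivial near $0$, the germ of $V$ at the vertex would be homeomorphic to its germ at another point. By Alexander duality, $H_{12}(V,V\setminus y)=H^9(U_y\setminus V)$ for a small ball $U_y$ around $y$. At the vertex this group is $\Z$, because $(u,v,u^\top Xv)$ makes $\C^{11}\setminus V$ an affine bundle over a space homotopy equivalent to $S^3\times S^5\times S^1$. At any other point it vanishes, because $U_y\setminus V$ is homotopy equivalent to its normal slice, a Stein manifold of dimension at most 7. So $0$ is an isolated point of $B_\pi$. By Theorem \ref{main}, the set $H_\pi\subset B_\pi$ is a hypersurface. Therefore $0\notin H_\pi$, and $w(Q_t)$ is constant near $0$.

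\textbf{2.} Let $V=\{{\rm rk}\,X\le1\}\subset\C^6$, the classical smoothing of the cone over the twisted cubic. It is normal, Cohen--Macaulay, and smooth outside the vertex, with conormal vectors of rank at most 1. So Lemma \ref{cone} applies with $n=4$. The fiber $V_0$ is a cone, and $e(V_0)=1$. For $t\ne0$, the fiber $V_t$ is a smooth hyperplane section of $\CP^1\times\CP^2$ with a twisted cubic removed, and $e(V_t)=4-2=2$. Hence $e(Q_0)=e(Q_t)-1$ for small $t\ne0$, and $0\in H_\pi$. $\quad\Box$

\end{document}
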